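# Approximating sparse undirected unweighted Diameter within $2-\varepsilon$ is conditionally hard at time $m^{1+\Omega(1/\log^2(1/\varepsilon))}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a new strengthening of the combinatorial Triangle Detection hypothesis, we show that combinatorial $(2-\varepsilon)$-approximations of Diameter need time $m^{1+\Omega(1/\log^2(1/\varepsilon))}$ on sparse undirected unweighted graphs. The previous lower bound, $m^{1+\Omega(\varepsilon)}$, was conjectured to be tight, while the best algorithm takes time $m^{1+O(1/\log(1/\varepsilon))}$. We prove our hypothesis for monotone circuits. A hypergraph variant of the hypothesis gives nearly the same bound for all algorithms.

## 1 Introduction

Diameter asks for the largest distance between two vertices of a graph. Our graphs are undirected and unweighted, and $m$ is their number of edges. A *$(2-\varepsilon)$-approximation* returns a value between $\mathrm{diam}(G)/(2-\varepsilon)-1$ and $\mathrm{diam}(G)$. The known algorithms have such an additive term, and allowing it only strengthens a lower bound.

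One breadth-first search gives ratio 2, and ratio $3/2$ is reached in time $\tilde O(m^{3/2})$ [18]. Between the two, Cairo, Grossi, and Rizzi [8] obtain ratio $2-2^{1-k}$ in time $\tilde O(m^{1+1/k})$. Their scheme was recently derandomized [14], but its trade-off has not been improved on sparse graphs.

**Lower bounds for Diameter.** A series of reductions from $k$-Orthogonal Vectors [18, 5, 16, 11, 7] was completed for undirected graphs by Dalirrooyfard, Li, and Vassilevska Williams [10]. Under the Strong Exponential Time Hypothesis (SETH), beating ratio $2-\frac1{k+1}$ takes time $m^{1+1/k-o(1)}$. Bonnet [7] conjectured that these bounds are tight, that is, that sparse graphs admit ratio $2-1/k$ in time $\tilde O(m^{1+1/k})$.

The two trade-offs are exponentially far apart. We give evidence that the exponential behavior of the algorithms is unavoidable.

**Theorem 1.** *Under Hypothesis 2 below, there is a $c>0$ such that for every $0<\varepsilon\le 1/2$, no combinatorial algorithm $(2-\varepsilon)$-approximates Diameter in time $O(m^{1+c/\log^2(1/\varepsilon)})$, even on graphs with $\Theta(m)$ vertices.*

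The best ratio attainable combinatorially in time $\tilde O(m^{1+1/k})$ then lies between $2-2^{-\Omega(\sqrt k)}$ and $2-2^{1-k}$. In particular, the conjectured algorithms do not exist for large $k$, unless they are non-combinatorial. We leave open the gap between $\sqrt k$ and $k$, as well as small cases such as ratio $5/3$ in time $\tilde O(m^{4/3})$.

**The hypothesis.** An *$r$-graph* is an $r$-partite $(r-1)$-uniform hypergraph with parts of equal size. A *clique* consists of one vertex per part, any $r-1$ of which form a hyperedge. For $r=3$, these are tripartite graphs and triangles. An $r$-graph has *$c$ colors* if each part is split into $c$ classes of equal size. A *cell* is a choice of one class per part. It is *empty* if it contains no clique.

A *layout of width $k$* describes $k$ colored $r$-graphs, without their hyperedges. It gives their common part size $n$, their numbers of colors $c_1,\dots,c_k\le n^{1/100}$, and a list of at most $n^{1/100}$ *tuples*. A tuple contains one cell of each $r$-graph, and the cells of any one $r$-graph all appear equally often in the list. Given a layout and the hyperedges, Aligned Clique Collection ($r$-ACC) asks to distinguish two cases:

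- no cell is empty;
- some tuple of the list is *empty*, meaning that all its cells are.

**Hypothesis 2.** *For every $k$, every infinite family of layouts of width $k$, and every $\gamma>0$, no randomized combinatorial algorithm solves 3-ACC on that family in time $O(n^{3-\gamma})$.*

As usual, "combinatorial" informally excludes fast matrix multiplication and similar algebraic methods. For $k=c_1=1$, this is the Boolean Matrix Multiplication hypothesis [19], which still stands (see [9] for the current bound). For $k=1$, the problem is Triangle Collection [3] with few colors.

Hypothesis 2 is new, and we do not know how to derive it from these special cases. We can prove it in the classical formal model of computation without cancellation.

**Theorem 3.** *For fixed $k$ and any layout of width $k$, monotone circuits solving 3-ACC have size $\Omega(n^3/\log^4 n)$.*

Theorem 1 is the case $r=3$ of the following unconditional reduction.

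**Theorem 4.** *There is an absolute constant $c$ with the following property. Let $r\ge3$, $0<\varepsilon\le1/2$, and $\delta=1/(r^c\log^2(1/\varepsilon))$. There is an infinite family of layouts of a fixed width such that any $O(m^{1+\delta})$-time $(2-\varepsilon)$-approximation of Diameter on graphs with $\Theta(m)$ vertices solves $r$-ACC on that family in expected time $O(n^{r-\delta})$. The reduction is combinatorial and makes a single call.*

Larger values of $r$ address arbitrary algorithms. Let $\gamma_r$ be the supremum of the $\gamma$ such that $r$-ACC can be solved in expected time $O(n^{r-\gamma})$ on some infinite family of layouts of fixed width. Fischer's recent hyperclique algorithm [12] implies $\gamma_r>0$ for each $r$. We know of no inverse-polynomial lower bound on $\gamma_r$.

**Corollary 5.** *If $\gamma_r=r^{-\omega(1)}$, then every $(2-\varepsilon)$-approximation of Diameter needs time $m^{1+1/\log^{2+o(1)}(1/\varepsilon)}$, where $o(1)$ refers to $\varepsilon\to0$.*

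**Barriers to other hypotheses.** Li [16] gave nondeterministic algorithms that certify both answers of gap Diameter in essentially the conjectured time. A reduction proving Theorem 1 should therefore start from a problem whose two answers are both easier to certify than to find. This is the case of ACC, where one exhibits either a clique in every cell or a single empty cell. The All-Nodes $k$-Cycle hypothesis, used for the roundtrip diameter in [2], has the same form.

**Techniques.** We build a graph of diameter at most $D+O(1)$ or at least $2D-1$. Each tuple has two special vertices, which end up far apart if the tuple is empty.

A small part of the graph, the *scaffold*, consists of vectors of would-be distances to the special vertices. In $D$ steps, one can forget such a vector while learning another one. The intermediate vertices remember something of both ends, and they too must be close to everything. This closure stops after $O(\log D)$ rounds, because of the same halving as in [8]. Each memory takes $N^{O(\log D)}$ values, where $N^{\Omega(1)}$ is our saving over exhaustive search. The product of these two logarithms is the square in Theorem 1.

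Some pairs cannot be joined within the scaffold, since this would bring two special vertices together. They use *shortcuts*, which are fast only if some cell contains a clique. Shortcuts are needed at each of $O(\log D)$ scales, which is why ACC has several $r$-graphs.

Inside a shortcut, a walk forgets and relearns one field of a tuple at a time, as in [5, 7, 10]. Random switches make the detours long. The walk is also tracked along straight lines with nearly orthogonal directions, in the tradition of Behrend [6], Hesse [13], and Abboud and Bodwin [1]. This keeps the whole shortcut within constant distance of few scaffold vertices.

**Organization.** Section 2 fixes notation. Section 3 builds the graph placed inside each shortcut. Section 4 proves Theorem 4 and Corollary 5. Section 5 proves Theorem 3.

## 2 Preliminaries

Logarithms are in base 2, $[a]=\{1,\dots,a\}$, and $\mathrm{med}$ is the median of three numbers. We write $\mathrm{poly}(r)$ for a quantity at most $r^c$, with $c$ an absolute constant. We set
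$$j=1500r,\qquad Q=100j,\qquad g=500j,\qquad J=3g,\qquad \kappa=(g+1)J/r,$$
and we fix a multiple $D$ of $2Q$. In Sections 3 and 4, $O(\cdot)$ and $\tilde O(\cdot)$ may hide factors depending on $r$ and $D$. Dependencies in the exponents are always displayed.

We use one external construction.

**Theorem 6** (Lazebnik and Ustimenko [15]). *For every prime power $q$, there is an explicit $q$-regular bipartite graph with $q^7$ vertices on each side and girth at least 12.*

## 3 A graph whose speed depends on a clique

**Lemma 7.** *Let $L\in[D]$ and let $M$ be a large power of 2. Let $\mathcal X$ be an $r$-graph with $M^\kappa$ colors, classes of size $n_0\ge M^{\mathrm{poly}(r)\log D}$, and set of cells $\Sigma$. In expected time $\tilde O(|\Sigma|n_0^r/\sqrt M)$, one can build a graph of size $O(|\Sigma|n_0^r/\sqrt M)$, the* core *of $\mathcal X$, whose vertices are partitioned into at most $M^{\mathrm{poly}(r)\log D}$* hubs.

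*Each hub has a* layer *$\ell\in\{0,\dots,jL\}$ and an integer $\psi_\tau$ for every $\tau\in\Sigma$. Its vertices inherit these values, and edges join consecutive layers. Moreover:*

1. *If $\tau$ is not empty, a path of length $jL$ goes from a vertex with $(\ell,\psi_\tau)=(0,0)$ to a vertex with $(\ell,\psi_\tau)=(jL,101jL)$.*
2. *If $\tau$ is empty, then $\psi_\tau$ changes by at most $|W|+3Q$ along any walk $W$.*

*Only the edge set depends on the hyperedges. Each edge is created either unconditionally or by the presence of one hyperedge.*

### 3.1 Construction

**Color graph.** Let $P=M^{g+1}$. We identify $\Sigma$ with $[P]^J$, where the *fields* $b\equiv a \pmod r$ spell the class chosen in part $a$. The integers of $[jL]$ are called *steps*. Step $i$ owns field $i \bmod J$, which belongs to part $i\bmod r$. A step divisible by $j$ is a *link*.

Let $i$ be a step that is not a link. A *context* for $i$ is an assignment to all fields except $i-1,i,i+1 \pmod J$. For each such step and context, we independently draw a uniform bijection $[P]\to[P/M]\times\mathbb Z_M$. For $a\in\mathbb Z_M$, the *switch* $\omega_i^a:\Sigma\to\Sigma$ reads the field of step $i$ through the bijection of the current context and adds $a$ to the second component. If $i$ is a link or $i\notin[jL]$, then $\omega_i^a$ is the identity.

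Switches of consecutive steps commute. Let $[\sigma]_i$ be the orbit of $\sigma$ under the switches of step $i$, and $[\sigma]_{i,i+1}$ its orbit under those of steps $i$ and $i+1$.

The *color graph* $\Gamma$ has layers $0,\dots,jL$. The vertices of layer $i$ are the orbits $[\sigma]_{i,i+1}$. For each step $i$, each orbit $[\sigma]_i$ is an edge between $[\sigma]_{i-1,i}$ in layer $i-1$ and $[\sigma]_{i,i+1}$ in layer $i$. The orbits containing $\tau$ form a path $\Pi_\tau$. We call $\tau$ *good* if no cycle of length at most $g$ meets $\Pi_\tau$.

**Lemma 8.** *Each $\tau\in\Sigma$ is good with probability at least $1/2$.*

*Proof.* We follow a walk starting on $\Pi_\tau$ by updating a representative, initially $\tau$. From layer $i$, a move to the right applies some $\omega_i^a$, and a move to the left applies some $\omega_{i+1}^a$, so as to enter the next edge. A walk is thus coded by a starting layer and a sequence of pairs (direction, $a$).

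Call a switch *effective* if it is not the identity. If the walk does not backtrack, every change of direction uses an effective switch. Fix a code of length at most $g$ with this property. Distinct steps involved in the code own distinct fields. We claim that, except with probability $g^2/(P-1)$, each effective switch gives its field a value that the field has not had before.

Suppose that this has held so far, and consider an effective switch of step $i$. Any earlier switch of step $i$ made the walk leave layers $\{i-1,i\}$. The walk has since come back, so it changed direction in between, with an effective switch of a step at distance at least 2 from $i$. That switch gave a new value to a field in the context of $i$. Hence the bijection now consulted has not been used before. The resulting value is uniform among $P-1$ possibilities, and the claim follows.

A cycle starting in layer $i$ changes direction in another layer. It therefore effectively switches a field other than those of steps $i$ and $i+1$. If all values are new, this field never returns to its value in $\tau$, and the walk cannot close. There are $O(M^g)$ codes, so $\tau$ fails to be good with probability $O(1/M)$. ∎

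We draw $O(\log M)$ color graphs until each cell is good in at least one, which we check by brute force. The core is a disjoint union of one graph per color graph. We set $\psi_\tau=0$ on the copies in which $\tau$ is not good. From now on, we describe a single copy.

**Lanes and boxes.** For $b\in[J]$ and $u\in[P]$, draw a uniform $\xi_b(u)\in\{\pm1\}^d$. Products of vectors are taken coordinatewise. Let $S(\sigma)=\prod_b\xi_b(\sigma_b)$. By Hoeffding's inequality, for some $d=\mathrm{poly}(r)\log M$ we may assume, and check, that
$$|\langle S(\sigma),S(\tau)\rangle|\le \frac d{250j}\qquad\text{for all }\sigma\ne\tau. \tag{1}$$

Choose an integer $C=\mathrm{poly}(r)$, $C\geq 2$, with $(1+2/C)^{Jd}\le M^{1/4}$, and let $\rho_b=C^bD$. Let $\mathcal O$ be the set of tuples $o=(o_1,\dots,o_J)$ with $o_b\in\{-\rho_b,\dots,\rho_b\}^d$. Then $|\mathcal O|\le M^{\mathrm{poly}(r)\log D}$, and we require $n_0\ge M|\mathcal O|$.

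Within each class of part $a$, we name the vertices by the pairs $((o_b)_{b\equiv a},w_a)$, where $w_a$ ranges over a set $\mathcal W_a$. We add isolated vertices so that all names are used, which at most doubles the class. With $\mathcal W=\prod_a\mathcal W_a$, we have $|\mathcal W|\ge M$ and $|\mathcal O||\mathcal W|=O(n_0^r)$. A choice of one vertex per part is now a triple $(\sigma,o,w)\in\Sigma\times\mathcal O\times\mathcal W$, which we call a *lane*.

For a *period* $p\in\{0,\dots,L\}$, define
$$y_0=(p,\dots,p),\qquad y_b=\xi_b(\sigma_b)\,y_{b-1}+o_b\quad(b\in[J]).$$
Let $\theta=\lfloor\langle y_J,S(\sigma)\rangle/d\rfloor$, evaluated at $p=0$. The *box* of the lane in period $p$ is $(y_1,\dots,y_J,\theta)$. Two properties are immediate.

- From one period to the next, $y_J$ increases by $S(\sigma)$, and $\theta$ does not change.
- The period, the box, and $\sigma_b$ determine $o_b$.

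**Vertex and edge sets.** A layer $i$ is a *boundary* if $i\equiv0$ or $i\equiv-1\pmod j$. Each lane has in layer $i$ the vertex
$$\big(i,\ [\sigma]_{i,i+1},\ \text{box in period }\lfloor i/j\rfloor,\ w\big),$$
where $w$ is omitted in boundary layers. Equal tuples are the same vertex.

We join the vertices of a lane in layers $i-1$ and $i$ if $i$ is a link, or if the $r-1$ vertices of the lane outside part $i\bmod r$ form a hyperedge. In the latter case, the tuple $(i,[\sigma]_i,\text{box},w)$ determines both the edge and the hyperedge.

A hub consists of the vertices with a given layer and box. We set
$$\lambda_\tau=\langle y_J,S(\tau)\rangle/d-\theta,\qquad \psi_\tau=101j\lfloor\lambda_\tau\rfloor .$$

**Vertex and edge count.** The coordinates of $y_b$ are at most $\rho_0+\dots+\rho_b\le(1+2/C)\rho_b$ in absolute value, and $\theta$ takes $O(1)$ values. So there are $O(M^{1/4}|\mathcal O|)$ boxes, which bounds the number of hubs.

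A link has at most $|\Sigma||\mathcal O|$ edges. Any other step has $O\big(\frac{|\Sigma|}{M}M^{1/4}|\mathcal O||\mathcal W|\big)$ potential edges, and every vertex is an endpoint of a potential edge. Over all copies, the size is $O(|\Sigma|n_0^r/\sqrt M)$. Everything that does not involve $w$ can be tabulated in time $M^{\mathrm{poly}(r)\log D}$, which gives the running time.

### 3.2 The presence of a clique implies a fast path

A clique in cell $\tau$ is a lane all of whose edges are present. On this lane, $\lambda_\tau\in[p,p+1)$ in period $p$. Taking a copy in which $\tau$ is good proves the first item of Lemma 7.

### 3.3 The absence of a clique implies that every walk is slow

Let $\tau$ be empty and good. Walks of the core project to walks of $\Gamma$. A *$\tau$-edge* is an edge projecting onto $\Pi_\tau$.

**Observation 9.** *A walk of $\Gamma$ of length less than $g/2$ with both ends on $\Pi_\tau$ uses every edge of $\Pi_\tau$ between them.*

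Indeed, that subpath is no longer than the walk, so an unused edge would lie on a cycle shorter than $g$.

**Lemma 10.** *If two successive traversals of $\tau$-edges at links have the same direction, then the walk $W$ between them has length at least $250j$.*

*Proof.* Suppose that $|W|<250j=g/2$. By symmetry, both traversals go to the right. As $W$ uses no $\tau$-edge at a link, Observation 9 shows that it goes from some layer $pj$ to layer $pj+j-1$. It also shows that $W$ uses a $\tau$-edge at every step in between.

Cut $W$ at its visits to boundary layers. Consider a segment containing a $\tau$-edge at one of the $j/3$ middle steps of period $p$. It has length at least $2(j/3-1)\ge j/2$, and all its edges have the same box and the same $w$.

By Observation 9, the steps at which this segment uses $\tau$-edges form an interval. Together with $\tau$, the box and $w$ determine one vertex in each part. Any $r$ consecutive $\tau$-edges would certify all $r$ hyperedges on these vertices, contradicting the emptiness of $\tau$. The interval thus has fewer than $r$ steps.

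There are therefore at least $j/(3r)$ such segments, and $|W|\ge j^2/(6r)=250j$, a contradiction. ∎

Now let $W$ be any walk. Only links change $\lambda_\tau$. A $\tau$-edge at a link changes it by $\pm1$, according to its direction. By Lemma 10, the sum of these changes is at most $1+|W|/(250j)$ in absolute value. By (1), every other edge changes it by at most $1/(250j)$. Hence $\psi_\tau$ changes by at most
$$101j\left(2+\frac{|W|}{125j}\right)\le|W|+3Q.$$
This completes the proof of Lemma 7.

## 4 The reduction

### 4.1 Construction

**Frame.** Let $N$ be a large power of 2. Let $E_i=\lceil1000\cdot1.02^i\rceil$, and let $K$ be the first index with $E_K\ge2D$. Thus $K$ is at most an absolute constant times $\log D$. The integers $i\in[K]$ are called *levels*. Every interval $[u,1.05u]$ with $Q\le u\le1.5D$ contains $E_i$ for two consecutive levels.

Let $M_i=N$ for odd $i$ and $M_i=N^{2r\kappa+1}$ for even $i$. Let $\Sigma_i=[M_i^\kappa]^r$ and $q=\prod_i|\Sigma_i|$. The *frame* $F$ is the $q$-regular graph of Theorem 6.

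A *dart* $e$ is an oriented edge of $F$, and $\bar e$ is its reverse. We name the $q$ darts leaving each vertex by the words $(e_1,\dots,e_K)\in\prod_i\Sigma_i$, whose entries we call *digits*. Let $U(e,e')$ be $0$ if $e=e'$, and $\infty$ if the two tails differ. Otherwise let it be $E_i$, where $i$ is the largest level with $e_i\ne e'_i$. A *node* of level $i$ is a maximal set of darts with the same tail and the same digits above $i$.

A dart has *depth* $a\in\{0,1,2\}$ from a vertex $v$ if it ends a path of length $a+1$ starting at $v$. These darts form the *domain* $\mathrm{dom}(v)$. The girth of $F$ gives the following.

**Observation 11.** *If $e\in\mathrm{dom}(v)$ and $\bar e\in\mathrm{dom}(v')$, then $v\ne v'$, and $e$ lies on the unique path of length at most 5 from $v$ to $v'$.*

**Layout.** We use one $r$-graph for each level $i$ and each side of $F$, so the width is $2K$. The number of level-$i$ nodes with their tail on a given side is an $r$-th power, say $u_i^r$. The corresponding $r$-graph has $u_iM_i^\kappa$ colors.

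We split the colors of each part into $u_i$ equal blocks, and match the $u_i^r$ choices of one block per part with the nodes. Each node $\nu$ thereby receives an induced $r$-graph $\mathcal X_\nu$ with set of cells $\Sigma_i$. The *level-$i$ cell* of a dart $e\in\nu$ is the cell $e_i$ of $\mathcal X_\nu$.

Each edge of $F$ contributes to the list the tuple formed by the $2K$ cells of its two darts. The cells of any one $r$-graph appear equally often. The part size is $n=N^A$, with $A$ chosen below.

**Shortcuts.** View the elements of $\Sigma_i$ as binary strings. A *test set* is a nonempty subset of $\Sigma_i$ defined by prescribing at most $40\log(2D)$ bits. There are $\tilde O(1)$ test sets. Any string can be separated from any $40\log(2D)$ others by a test set containing it.

There is one *shortcut* for each choice of the following data.

- Two multiples $0\le t<f$ of $Q$ with $t+f\le D$. We write
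$$\Delta=f-t,\qquad x=t+0.59\Delta,\qquad z=t+0.6\Delta .$$
- A level $i$ satisfying
$$1.06\Delta+1.9t\le E_i\le1.12\Delta+2t. \tag{2}$$
Such levels exist with both parities.
- A node $\nu$ of level $i$, with tail $v$, and a test set $H\subseteq\Sigma_i$. The darts $e\in\nu$ with $e_i\in H$ are *selected*.
- At most two *tents*. A tent has an integer *height* $1\le\eta\le\min(z,D/2)$ and a *support* of one of three kinds:
  1. the darts of depth 1 from $v$;
  2. the darts of depth 0 or 2 from $v$;
  3. the darts $e$ of depth 1 from $v$ with $e_{i'}\in H'\setminus\{\sigma\}$, for some odd level $i'$, test set $H'$, and $\sigma\in\Sigma_{i'}$.

  A tent of the third kind is allowed only if $i$ is even and there is no other tent.

The shortcut contains its own copy of the core of $\mathcal X_\nu$, with $M=M_i$ and $L=\Delta/Q$. A hub $h$ of layer $\ell$ has *time* $s=x+\ell$. Since $jL=0.01\Delta$, times range from $x$ to $z$. The *hub function* of $h$ is
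$$\varphi_h(e)=\begin{cases}\mathrm{med}\big(t+s,\ f+s,\ t+x+\psi_{e_i}(h)\big)&\text{if $e$ is selected,}\\ \max\big(f+s,\ U(e,\pi)\big)&\text{otherwise,}\end{cases}$$
where $\pi$ is any selected dart. The choice of $\pi$ does not matter.

At time $s$, a tent is the function equal to $D-\eta+|s-z|$ on its support and to $\infty$ elsewhere. It is *present* if this value is less than $D$.

**Atoms and states.** Let
$$\mathrm{lo}(u,\mu)=\max(\mu,\ u-0.9\mu),\qquad \mathrm{hi}(u,\mu)=\max(3\mu,\ u+0.9\mu).$$
An *atom* consists of a dart $\pi$ (its *center*), an integer $0\le\mu<D$ (its *floor*), and a function $\varphi$ on the darts. The finite values of $\varphi$ lie in $\frac1{10}\mathbb Z\cap[\mu,5D]$ and occur only in the domain of the tail of $\pi$. The atom is *heavy* if $\mu<D/2$, and *light* otherwise. We require two conditions.

- **(A1)** For some $B$ that is a hub function or the indicator of a support, $\varphi(e)$ depends only on the pair $(U(e,\pi),B(e))$.
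- **(A2)** If the atom is heavy, then $\mathrm{lo}(U(e,\pi),\mu)\le\varphi(e)\le\mathrm{hi}(U(e,\pi),\mu)$ for all $e$.

In particular, a heavy atom is finite exactly on the darts leaving the tail of its center. A *state* is a set of atoms satisfying three conditions.

- **(S1)** The floors of any two atoms sum to at least $D$.
- **(S2)** For each $w\in[D]$, at most $4\log(2D/w)$ atoms have floor at most $D-w$.
- **(S3)** If $\varphi(e)<D$ for some atom $\varphi$, then $\varphi'(\bar e)\ge D$ for every atom $\varphi'$. If $\varphi'$ is heavy, then even $\varphi'(\bar e)\ge2D-\varphi(e)$.

A state has at most $4\log(2D)$ atoms, and at most one is heavy. Its *profile* is the pointwise minimum of its atoms and the constant $D$.

**Lemma 12.** *Let $h$ be a hub of time $s$. For any selected center, $\varphi_h$ satisfies the inequalities of (A2) with $\mu=t+s$. Together with the tents present at time $s$, it forms a state.*

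*Proof.* We have $\mu\ge t+x=2t+0.59\Delta$. Hence $f+s=\mu+\Delta\le3\mu$, and $E_i\le1.9\mu$ by (2). A selected dart has $U(e,\pi)\le E_i$ and a value in $[\mu,f+s]$, so it satisfies both inequalities. For the other darts, they follow from $\mu\le f+s\le3\mu$. Also $\mu<t+f\le D$.

A present tent is a light atom of floor $D-\eta+z-s\ge\max(D/2,D-s)$, which gives (S1). There are at most three atoms, which gives (S2). All their finite values lie in $\mathrm{dom}(v)$, so Observation 11 gives (S3). ∎

**Vertex and edge sets.** The graph $G$ consists of the following.

- The *scaffold* has one vertex per profile. Two profiles are adjacent if they differ by at most 1 on every dart.
- Each shortcut contributes its core.
- Each core vertex is joined, by its own path of length $2Q$, to the profile of the state that Lemma 12 associates with its hub. We call this path an *attachment*.

**Vertex and edge count.** There are $N^{\mathrm{poly}(r)\log D}$ darts, shortcuts, and hubs. Both $U$ and the functions $B$ take $O(1)$ values, so (A1) leaves $N^{\mathrm{poly}(r)\log D}$ atoms. Hence the scaffold can be built in time $N^{\mathrm{poly}(r)\log^2D}$. We choose $A=\mathrm{poly}(r)\log^2D$ so that this time is at most $n$, Lemma 7 applies, and the bounds $n^{1/100}$ of a layout hold.

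The cores of all level-$i$ nodes have total size $O(n^r/\sqrt{M_i})$. A node is used by $\tilde O(1)$ shortcuts if $i$ is odd, and by $\tilde O(N^{r\kappa})$ shortcuts if $i$ is even. So $G$ has size $\tilde O(n^r/\sqrt N)$, and it can be built within this expected time.

### 4.2 The absence of empty cells implies diameter at most $D+14Q$

Assume that no cell is empty. We first describe two ways of making an atom disappear.

To *raise* an atom of floor $\mu$, we increase its floor to $\mu+1$ and modify its function as follows. A heavy $\varphi$ becomes $\max(\varphi,\mu+1)$. A light $\varphi$ becomes $\varphi+1$, and the values reaching $D$ are replaced by $\infty$. An atom whose floor reaches $D$ is deleted. Raising some atoms of a state yields a state, whose profile is equal or adjacent to the former one.

The second way uses a shortcut. Given a selected dart $\pi$, call *rivals* the selected darts $e$ with $e_i\ne\pi_i$.

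**Lemma 13.** *Let $\varphi$ be a heavy atom with center $\pi$ and floor $t$. Take a shortcut with this value of $t$ in which $\pi$ is selected. There are atoms $\varphi_s$, for $0\le s<D-t$, with center $\pi$ and floor $t+s$, such that $\varphi_0=\varphi$ and:*

1. *$\varphi_s$ and $\varphi_{s+1}$ differ by at most 1 on every dart, for $s<x$ and for $s\ge z$;*
2. *$\varphi_x,\dots,\varphi_z$ are the hub functions along a path of the core;*
3. *$\varphi_s(e)\ge f+s$ whenever $s\ge z$ and $e$ is not a rival.*

*Proof.* Take the path given by Lemma 7 for the cell $\pi_i$. It defines $\varphi_x,\dots,\varphi_z$. At its last vertex, $t+x+\psi_{\pi_i}=t+x+101jL=f+z$, so item 3 holds for $s=z$.

For $s>z$, let $\varphi_s(e)=\max(\varphi_z(e),f+s)$ if $\varphi_z(e)\ge f+z$, and $\varphi_s(e)=\max(\varphi_z(e),t+s)$ otherwise. Then (A1) is clear, and (A2) follows from Lemma 12 and $f+s\le3(t+s)$.

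It remains to go from $\varphi$ to $\varphi_x$. Fix a dart $e$ with $u=U(e,\pi)$ finite, and set
$$a(u)=\begin{cases}\max(2t,u)&\text{if }u<E_i,\\ \max(f+t,u)&\text{if }u\ge E_i.\end{cases}$$
By (A2), $|\varphi(e)-a(u)|\le t$. For $u\ge E_i$, this uses $u-0.9t\ge f$, which follows from (2).

We also have $|\varphi_x(e)-a(u)|\le x-t$. Indeed, (2) gives $E_i\le2x\le f+x$, and there are three cases.

- If $u<E_i$, then $\varphi_x(e)=t+x$ and $a(u)\in[2t,2x]$.
- If $u=E_i$, then $\varphi_x(e)\in[t+x,f+x]$ and $a(u)\in[f+t,2x]$.
- If $u>E_i$, then $\varphi_x(e)=\max(f+x,u)$ and $a(u)=\max(f+t,u)$.

During times $[0,t]$, move a value at unit speed from $\varphi(e)$ to $a(u)$, and stop when it arrives. During $[t,x]$, move it in the same way to $\varphi_x(e)$. Let $\varphi_s(e)$ be the median of this value and the two bounds
$$\mathrm{lo}(u,t+s)\qquad\text{and}\qquad\max\big(3t+s,\ u+0.9(t+s)\big).$$
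All three change by at most 1 per unit of time. The second bound lies between the first one and $\mathrm{hi}(u,t+s)$, which gives (A2).

The median does not alter the value at $s=0$. It does not alter it at $s=x$ either. The lower bound holds by Lemma 12. The upper bound is clear for $u<E_i$, and for $u\ge E_i$ it follows from
$$f+x-0.9(t+x)=1.059\Delta+0.2t\le E_i .$$
Finally, $\varphi_s(e)$ depends only on $(u,\varphi(e))$ for $s\le t$, and only on $(u,\varphi_x(e))$ for $t\le s\le x$. This gives (A1). ∎

Every vertex of $G$ is within distance $2Q$ of the scaffold. In at most $Q$ further steps, raising makes all floors multiples of $Q$. It is thus enough to join the profiles of two such states $Y,Y'$ by a walk of length at most $D+8Q$.

**The walk.** Let $t\le t'$ be the least floors in $Y$ and $Y'$, taken to be $D$ for a state without atoms. Let $Y_s$ be obtained by raising all atoms of $Y$ exactly $s$ times. If we assign a shortcut to $Y$, its heavy atom follows the sequence $\varphi_s$ of Lemma 13 instead. Define $Y'_s$ likewise. For $0\le s\le D$, let
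$$Z_s=Y_s\cup Y'_{D-s}\cup\{\text{tents present at time }s\},$$
where time is reversed for a tent of the shortcut of $Y'$. We will use at most three tents, each present only at times in $(0,D)$. Thus $Z_0=Y$ and $Z_D=Y'$.

Atoms from $Y_s$ have floor at least $s$, those from $Y'_{D-s}$ at least $D-s$, and tents at least $\max(s,D-s)$. So (S1) holds.

For (S2), assume $s\le D/2$, the other case being symmetric. Outside $Y_s$ there are at most four atoms, all of floor at least $D-s$. If $w>s$, they are not counted. If $w\le s$, the count is at most
$$4\log\frac{2D}{w+s}+4\le4\log\frac{2D}w .$$

Condition (S3) holds within $Y_s$. This is clear if no shortcut is used. Otherwise, a light atom of $Y$ survives only for $s<t$. If its value $\chi(e)$ at time $s$ is less than $D$, then its initial value was $\chi(e)-s$, and
$$\varphi_s(\bar e)\ge\varphi_0(\bar e)-s\ge2D-\chi(e)>D.$$
The same argument applies within $Y'_{D-s}$.

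Two things remain to be checked. First, (S3) must hold for the other pairs of atoms. Second, during the times $[x,z]$ of each shortcut, $Z_s$ must have the profile attached to the current hub. The walk then crosses these times through the core, at the cost of two attachments, and uses scaffold edges at all other times. With at most two shortcuts, its length is at most $D+8Q$.

Suppose that $Y$ has a heavy atom $\varphi$, with center $\pi$ and tail $\beta$. Let $\mu$ be the least floor of an atom of $Y'$ that is finite on a dart entering $\beta$, with $\mu=D$ if there is none. Put $f=D-\mu$. Since $\mu\ge t$, we have $t+f\le D$.

**Case A: $Y$ has no heavy atom, or $f\le t$, or $t+0.6(f-t)\le t'$.**

In the first two situations we use no shortcut. In the remaining one, we assign to $Y$ a shortcut with parameters $t,f$ and no tent. Call a dart $e$ leaving $\beta$ *dangerous* if some atom of $Y'$ is finite at $\bar e$. By Observation 11, there are at most $20\log(2D)$ dangerous darts. We choose the node and the test set so that $\pi$ is selected and no dangerous dart is a rival. For $x\le s\le z$ we have $t\le s\le t'$, so $Z_s=\{\varphi_s\}$, as required.

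For (S3), it suffices that the value at $e$ of an atom of $Y_s$ and the value at $\bar e$ of an atom of $Y'_{D-s}$ sum to at least $2D$. This holds whenever their initial floors sum to at least $D$. That covers the light atoms of $Y$, and also the heavy one if $f\le t$.

Otherwise, $Y'_{D-s}$ has atoms only for $s>t'\ge z$. If both values are finite, then $e$ is dangerous, and the sum is at least $(f+s)+(\mu+D-s)=2D$.

**Case B: none of the above.**

Now $f>t'$, that is, $\mu<D-t'$. By (S1), $\mu=t'<D/2$. So $Y'$ has a heavy atom $\varphi'$, whose tail $\alpha$ is adjacent to $\beta$. Let $e^*$ be the dart from $\beta$ to $\alpha$.

We assign shortcuts to both states, each with second parameter $D/2$. Write $\Delta=D/2-t$ and $\Delta'=D/2-t'$. The case assumption reads $0.6(\Delta+\Delta')>\Delta-\Delta'$, so
$$\Delta'\le\Delta<4\Delta' .$$
The walk leaves the first core at time $z=D/2-0.4\Delta$. It enters the second one at time $D-z'=D/2+0.4\Delta'$.

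Now call a dart $e\in\mathrm{dom}(\beta)\cup\mathrm{dom}(\alpha)$ *dangerous* if some atom of $Y'$ is finite at $\bar e$. There are at most $40\log(2D)$ dangerous darts, and $e^*$ is one of them.

The shortcut of $Y$ has an odd level $i$ and selects $\pi$. Its test set $H$ contains no $i$-th digit of a dangerous dart, except possibly $\pi_i$. The shortcut of $Y'$ has an even level, selects the center of $\varphi'$, and does not have $\bar e^*$ as a rival.

We use the following tents. The first two belong to the shortcut of $Y$, and the third to that of $Y'$. We omit $T_1$ if its height is not positive.

| Tent | Support | Height | Present for $s$ in |
|---|---|---|---|
| $T_1$ | depth 1 from $\beta$ | $z-t'$ | $(t',\ D/2+\Delta'-0.8\Delta)$ |
| $T_2$ | depth 0 or 2 from $\beta$ | $0.4\Delta$ | $(t+0.2\Delta,\ D/2)$ |
| $T_3$ | depth 1 from $\alpha$, with $e_i\in H\setminus\{\pi_i\}$ | $z'-t$ | $(t+0.8\Delta',\ D-t)$ |

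*The first core.* Let $x\le s\le z$. The light atoms of $Y$ and $Y'$ are absent. The atom $\varphi'_{D-s}$ is at least $D$ outside its rivals. Its rivals have depth 1 from $\beta$, and there it is at least $t'+D-s$, which is the value of $T_1$.

The support of $T_3$ is contained in that of $T_2$. The value of $T_3$ is $D+t+0.8\Delta'-s$, which is at least the value $D+t+0.2\Delta-s$ of $T_2$. So $Z_s$ has the profile of $\{\varphi_s,T_1,T_2\}$, as required.

*The second core.* Let $D-z'\le s\le D-x'$. The light atoms of $Y$ and $Y'$ are absent, and so are $T_1$ and $T_2$. The atom $\varphi_s$ is at least $D$ outside its rivals. Its rivals lie in the support of $T_3$, and there it is at least $t+s$, which is the value of $T_3$. So $Z_s$ has the profile of $\{\varphi'_{D-s},T_3\}$, as required.

*Condition (S3).* The light atoms of $Y$ exist only for $s<t$, when $Z_s=Y_s$.

The light atoms of $Y'$ exist only for $s>D-t'$. At those times, the only possible atoms outside $Y'_{D-s}$ are $\varphi_s$ and $T_3$. Both are light, and both are at least $D$ on every dangerous dart.

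Finally, consider $\varphi_s$, $\varphi'_{D-s}$, and the tents. By Observation 11, the only opposite darts that matter are $e^*$ and $\bar e^*$. Only $\varphi_s$ and $T_2$ can be finite at $e^*$, and only $\varphi'_{D-s}$ at $\bar e^*$. For $s\le D/2$, the atom $\varphi'_{D-s}$ is light and at least $D$ at $\bar e^*$. For $s\ge D/2$, the tent $T_2$ is absent, and $\varphi_s$ is light and at least $D$ at $e^*$. In both cases (S3) holds.

### 4.3 The presence of an empty tuple implies diameter at least $2D-1$

Let $\{e,\bar e\}$ be an edge of $F$ whose tuple is empty. The function $U(\cdot,e)$ is an atom with center $e$ and floor 0, and it forms a state on its own. Let $p_e$ be its profile, and define $p_{\bar e}$ in the same way.

Cut a $p_ep_{\bar e}$-path at its scaffold vertices. Each *move* so obtained is either a scaffold edge, or a walk in one core with an attachment at each end.

We claim that a move changes the value of the profile at $e$ by at most its length. This is clear for a scaffold edge. At the hubs of a shortcut, this value is obtained by minima, maxima, and medians from constants and quantities of the form $\text{constant}\pm\ell$. If $e$ is selected, one more quantity appears, of the form $\text{constant}+\psi_{e_i}$. The corresponding cell is a cell of $e$, so it is empty. Lemma 7 then gives the claim, since the two attachments have total length $4Q$. The same holds for $\bar e$.

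The value at $e$ starts at 0 and ends at $D$. Let $p$ be the last scaffold vertex of the path with $p(e)<D$, and let $p'$ be the next one. The part of the path ending at $p'$ has length at least $D$. By (S3), $p(\bar e)=D$, so the part starting at $p$ also has length at least $D$. If the move from $p$ to $p'$ is a scaffold edge, the path has length at least $2D-1$.

Otherwise this move uses a shortcut whose tail $v$ satisfies $e\in\mathrm{dom}(v)$. Then $\bar e\notin\mathrm{dom}(v)$, so $p'(\bar e)=D$. In that case the path has length at least $2D$.

### 4.4 Proofs of Theorem 4 and Corollary 5

We attach pendant vertices to one vertex of $G$, so that the number of vertices is linear in the number of edges. The diameter grows by at most 1.

Let $D$ be the least multiple of $2Q$ that is at least $30Q/\varepsilon$. Then $(2D-1)/(2-\varepsilon)-1>D+14Q+1$, so a $(2-\varepsilon)$-approximation solves $r$-ACC.

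We have $m=O(n^rN^{-1/3})$ and $n=N^A$, with $A=\mathrm{poly}(r)\log^2(1/\varepsilon)$. For $\delta\le1/(6rA)$,
$$m^{1+\delta}=O(n^rN^{-1/6})=O(n^{r-\delta}).$$
The construction of $G$ fits within the same bound. This proves Theorem 4, and hence Theorem 1.

For Corollary 5, fix $\zeta>0$ and take $r=\lceil\log^\zeta(1/\varepsilon)\rceil$. For small $\varepsilon$, the assumption gives $\gamma_r<1/(r^c\log^2(1/\varepsilon))$, so Theorem 4 excludes an algorithm with this value of $\delta$. It remains to let $\zeta$ tend to 0. ∎

**Remark.** Alignment is needed only because an algorithm may bound the diameter without exhibiting paths. Suppose that no cell is empty, and that for each edge of $F$ we are given a $p_ep_{\bar e}$-path shorter than $2D-1$. Such a path survives the deletion of all but $2D$ hyperedges. By Section 4.3, the remaining hyperedges contain a clique in a cell of the tuple. The paths therefore reveal cliques in a $1/(2K)$ fraction of the cells of one of the $r$-graphs.

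## 5 The hypothesis holds for monotone circuits

We prove Theorem 3 by Razborov's method of approximations [17], which gives a nearly cubic bound for a single triangle [4]. The new point is that our approximators depend on the positive input, which is revealed gradually.

Let $b=200\lceil\log n\rceil^2$. Suppose that a monotone circuit of fan-in 2 with at most $n^3/(10b^2)$ gates accepts when no cell is empty, and rejects when some tuple is empty.

**Test inputs.** The positive input $X$ is the union of one uniformly random triangle per cell, chosen independently. With probability $1-o(1)$ these triangles are vertex-disjoint, and we define the negative input only in that case.

Pick a uniform tuple $\Lambda$ from the list. For each cell of $\Lambda$, paint the vertices of its three classes black or white at random, subject to one constraint. Any other triangle of $X$ has at most two vertices in these classes, and if it has two, they receive opposite colors. Thus each fair coin governs one or two vertices.

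The negative input $Y$ contains all edges except the monochromatic ones inside the cells of $\Lambda$. The tuple $\Lambda$ is empty in $Y$. Moreover, $Y$ contains every triangle of $X$ whose cell is not in $\Lambda$.

Given $X$ and $\Lambda$, any $b$ distinct edges are all missing from $Y$ with probability at most $n^{-5}$. Indeed, each of these edges is either always present, or missing exactly when a parity equation on two coins holds. In the latter case at least $b/4$ distinct pairs of coins are involved. They contain a forest with at least $\sqrt{b/8}$ edges, whose equations are independent.

**Approximators.** An *approximator* is the constant 1 or a disjunction of fewer than $b$ edges. Input gates are their own approximators. We process the other gates in topological order, while making *probes*. A probe asks whether a given triple of vertices is the triangle of its cell in $X$.

A cell becomes *exposed* when a probe in it succeeds, or when half of its triples have been probed. Its triangle is then revealed. Any approximator containing a revealed edge is immediately replaced by 1.

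- At an OR gate, we take the disjunction of the two approximators. We replace it by 1 if it has at least $b$ edges.
- At an AND gate, we first probe every triple that has one side in each approximator, these two sides being distinct. If one approximator is now 1, we take the other. Otherwise we take the disjunction of their common edges.

There are at most $b^2$ probes per gate. Given the history, the triangles of the unexposed cells are independent, and each is uniform over at least half of the triples of its cell.

**On the positive input.** We claim that, with probability $1-o(1)$, every gate that is true on $X$ has an approximator that is true on $X$.

This can first fail only at an AND gate whose two approximators contain edges of two different unexposed triangles. An edge lies in at most $n^{0.01}$ cells, and classes have size at least $n^{0.99}$. So the failure probability is at most $4b^2n^{-3.94}$ per gate, and the claim follows.

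An output approximator other than 1 contains no revealed edge. It is therefore true on $X$ with probability at most $2bn^{-1.97}$. Since the circuit accepts $X$, the output approximator is 1 with probability $1-o(1)$.

**On the negative input.** A cell whose classes have size $s$ belongs to $\Lambda$ with probability $s^3/n^3$. A probe in such a cell, if it is unexposed, succeeds with probability at most $2/s^3$. Exposing it by exhaustion takes $s^3/2$ probes. Each probe thus contributes at most $4/n^3$ to the probability that $\Lambda$ contains an exposed cell. This probability is at most $0.4$ in total.

If $\Lambda$ contains no exposed cell, then all revealed edges are in $Y$. Except with probability $n^{-2}$, every large disjunction that we replaced by 1 is also true on $Y$. Under these two conditions, induction shows that a gate is true on $Y$ whenever its approximator is.

With positive probability, then, the circuit accepts $Y$. This contradiction proves Theorem 3. ∎

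The reduction of Section 4 is monotone. So for every $0<\varepsilon\le1/2$, there are arbitrarily large $m$-edge graphs on whose spanning subgraphs any monotone circuit distinguishing diameter at most $D+14Q$ from diameter at least $2D-1$ has size $m^{1+\Omega(1/\log^2(1/\varepsilon))}$. This statement is unconditional.

## References

1. A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. *J. ACM*, 2017.
2. A. Abboud, M. Dalirrooyfard, R. Li, and V. Vassilevska Williams. On diameter approximation in directed graphs. ESA 2023. arXiv:2307.07583.
3. A. Abboud, V. Vassilevska Williams, and H. Yu. Matching triangles and basing hardness on an extremely popular conjecture. STOC 2015.
4. N. Alon and R. B. Boppana. The monotone circuit complexity of Boolean functions. *Combinatorica*, 1987.
5. A. Backurs, L. Roditty, G. Segal, V. Vassilevska Williams, and N. Wein. Towards tight approximation bounds for graph diameter and eccentricities. STOC 2018.
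6. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA*, 1946.
7. É. Bonnet. 4 vs 7 sparse undirected unweighted Diameter is SETH-hard at time $n^{4/3}$. ICALP 2021.
8. M. Cairo, R. Grossi, and R. Rizzi. New bounds for approximating extremal distances in undirected graphs. SODA 2016.
9. P. Cui, Y. Liu, and D. P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.
10. M. Dalirrooyfard, R. Li, and V. Vassilevska Williams. Hardness of approximate diameter: now for undirected graphs. FOCS 2021. arXiv:2106.06026.
11. M. Dalirrooyfard and N. Wein. Tight conditional lower bounds for approximating diameter in directed graphs. STOC 2021.
12. N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.
13. W. Hesse. Directed graphs requiring large numbers of shortcuts. SODA 2003.
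14. Y. Kirkpatrick, L. Roditty, R. Qi, and V. Vassilevska Williams. New diameter approximations via distance oracle techniques. arXiv:2604.27142, 2026.
15. F. Lazebnik and V. A. Ustimenko. Explicit construction of graphs with an arbitrary large girth and of large size. *Discrete Appl. Math.*, 1995.
16. R. Li. Settling SETH vs. approximate sparse directed unweighted diameter (up to (NU)NSETH). STOC 2021.
17. A. A. Razborov. Lower bounds on the monotone complexity of some Boolean functions. *Dokl. Akad. Nauk SSSR*, 1985.
18. L. Roditty and V. Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. STOC 2013.
19. V. Vassilevska Williams and R. Williams. Subcubic equivalences between path, matrix, and triangle problems. *J. ACM*, 2018.
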